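\documentclass[11pt,letterpaper]{article}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Are Gross Substitutes Easy to Contract With?\\ The Optimal Approximation Ratio Is $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multi-agent contract problem, a principal pays agents to exert hidden effort, and a set function determines the probability that their project succeeds. The problem has an FPTAS for additive functions and no PTAS for submodular functions. For the gross substitutes (GS) class, which lies between the two, the existence of a PTAS has been open.

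We show that there is no PTAS, and we determine the best possible ratio. Obtaining a $\frac34+\epsilon$ fraction of the optimal profit requires exponentially many value and demand queries, even for OXS functions. A deterministic polynomial time algorithm that uses only value queries obtains a $\frac34-\epsilon$ fraction for every GS function.

Both proofs build on the max-symmetrization of Dobzinski, Feige, Feldman and Paes Leme. The lower bound hides an OXS function behind its max-symmetrization. The algorithm uses symmetrization to show that the payment to an important agent is governed by a single rival.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the {\em multi-agent contract problem} \cite{BFNW12,DEFK23} consists of a set $N$ of $n$ agents, a cost $c_i\ge 0$ for every agent, and a monotone {\em reward function} $f:2^N\to[0,1]$ with $f(\emptyset)=0$. Each agent privately decides whether to work, and pays her cost if she does. When the set of working agents is $S$, the project succeeds with probability $f(S)$, and then the principal earns~$1$. The principal sees only the outcome, so she motivates the agents by promising them shares of her earnings.

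An agent $i\in S$ is willing to work exactly when her share, multiplied by her marginal contribution $m_i(S)=f(S)-f(S\setminus\{i\})$, covers her cost. The cheapest contract under which $S$ is an equilibrium therefore leaves the principal with the following profit.

\begin{definition}
\label{def:profit}
The {\em share} of $i\in S$ is $\alpha_i(S)=c_i/m_i(S)$, where $0/0=0$ and $c/0=\infty$ for $c>0$. Let $\alpha(S)=\sum_{i\in S}\alpha_i(S)$. The {\em profit} of $S$ is
$$\pi(S)=(1-\alpha(S))\,f(S),$$
or $-\infty$ if $\alpha(S)=\infty$, and $\OPT=\max_S\pi(S)$. An algorithm has {\em ratio} $\rho$ if on every instance it outputs a set whose expected profit is at least $\rho\cdot\OPT$.
\end{definition}

The problem has been studied along the hierarchy of Lehmann, Lehmann and Nisan~\cite{LLN06}:
$$Additive\subsetneq OXS\subsetneq GS\subsetneq Submodular\subsetneq XOS\subsetneq Subadditive.$$
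D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK23} showed that the additive case is NP-hard and has an FPTAS. They obtained constant ratios for submodular functions (with value queries) and for XOS functions (with demand queries as well), and showed that no constant ratio is possible for subadditive functions. For submodular functions there is no PTAS. This was proved by Ezra, Feldman and Schlesinger~\cite{EFS24} assuming $\mathrm{P}\ne\mathrm{NP}$, and in~\cite{DEFK25} for algorithms that make polynomially many value and demand queries.

Whether GS functions admit a PTAS was left open by this line of work; see the surveys~\cite{DFT24,Feldman25}. There was reason to expect a positive answer, since the GS class is tractable when a {\em single} agent chooses a set of actions~\cite{DEFK21}. Feldman, Gal-Tzur, Ponitka and Schlesinger~\cite{FGPS26} ruled out a PTAS for GS functions in the more general model in which each of many agents chooses a set of actions. For the model of Definition~\ref{def:profit} we know of no earlier constant factor hardness for GS functions, and of no guarantee beyond those for submodular functions.

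We answer the question in the negative, with an optimal constant.

\begin{theorem}[Main Result]
\label{thm:lower}
For every $\epsilon>0$ there is a $\gamma>0$ such that, for infinitely many $n$, no randomized algorithm that makes at most $2^{\gamma n}$ value and demand queries has ratio $\frac34+\epsilon$ on instances with $n$ agents and an OXS reward function.
\end{theorem}

Query lower bounds for submodular functions commonly plant a good solution in a function that is hard to tell apart from a symmetric decoy. In the framework of Vondr\'ak~\cite{Vondrak13} the decoy is obtained by averaging, and the planted solution is worth more than its symmetric images. This cannot work for GS functions: the most valuable set with prescribed numbers of agents from given classes can be found efficiently~\cite{Murota96}.

The right decoy comes from the work of Dobzinski, Feige, Feldman and Paes Leme~\cite{DFFP21} on approximating submodular valuations by GS valuations. Their key idea is to symmetrize by taking a {\em maximum} rather than an average, an operation that preserves GS. Symmetrizing in this way can only raise values. It can nevertheless lower {\em marginal} values, and these are what determine the payments. We construct an OXS function that is indistinguishable from its max-symmetrization, and for which symmetrizing loses almost a quarter of the optimal profit. Like the functions $BA(k,d)$ of~\cite{DFFP21}, it has many levels of equal total value, whose sizes grow geometrically. The way in which the planted set is hidden is standard (see, e.g., \cite{SF11}).

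\paragraph{A Matching Algorithm.}
Our second result shows that the constant in Theorem~\ref{thm:lower} cannot be improved, even for the entire GS class.

\begin{theorem}
\label{thm:upper}
For every $\epsilon>0$ there is a deterministic algorithm with ratio $\frac34-\epsilon$ for GS reward functions. It uses only value queries and runs in time $n^{O(1/\epsilon^3)}$.
\end{theorem}

As in~\cite{DEFK23}, we give agent $i$ the price $\theta\sqrt{c_i}$, and we bound the optimum using the Cauchy--Schwarz inequality. Let $U$ be the utility of a demanded set, and let $y$ be the sum of $\sqrt{c_i}/\theta$ over its members. Then the profit of this set is at least $(1-y)(U+\theta^2y)$, provided that $y\le1$, whereas $\OPT\le U+\theta^2/4$. Hence a demanded set with $y=\frac14$ has ratio $\frac34$. Under GS the demand changes by one swap at a time, so such a set can nearly be reached when all agents are small.

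The difficulty is caused by large agents. We can guess who they are, but their payments depend on the other agents that we hire. Here we use the second half of the argument in~\cite{DFFP21}, which says that symmetric items of a GS function are {\em weak substitutes}. Symmetrizing all potential teammates of an agent shows that together they reduce her marginal contribution by no more than the value of the best one among them (Lemma~\ref{lem:rival}). Consequently, after guessing one rival for each large agent, we can construct a superset of the optimal team inside which the large agents are safe.

\paragraph{Open Questions.}
Theorem~\ref{thm:lower} is unconditional, but it concerns oracle access. It does not determine the best ratio when an OXS function is given explicitly by its graph. We also do not know whether the ratio $\frac34$ can be attained exactly, or approached in time $h(\epsilon)\cdot n^{O(1)}$ for some function $h$. Finally, the lower bound applies to submodular and XOS functions with demand queries, but our algorithm does not, and we do not determine the best ratios for these classes.

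\section{Preliminaries}
\label{sec:prelim}

We write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$, and $f(T\mid S)=f(T\cup S)-f(S)$. For a vector $p$ we write $p(S)=\sum_{i\in S}p_i$. A {\em valuation} is a monotone set function $f$ with $f(\emptyset)=0$. Multiplying $f$ and all costs by the same positive number leaves the shares unchanged and scales all profits, so we ignore the requirement $f\le 1$.

A set is {\em demanded} at prices $p$ if it maximizes the {\em utility} $f(S)-p(S)$. A {\em value query} returns $f(S)$ for a given $S$, and a {\em demand query} returns a demanded set for a given $p$. We use the following classes of valuations.

\begin{itemize}[noitemsep]
\item $f$ is {\em submodular} if $f(i\mid T)\le f(i\mid S)$ whenever $S\subseteq T$ and $i\notin T$. In this case $\sum_{i\in S}m_i(S)\le f(S)$, and $m_i(S)$ can only decrease when $S$ grows.
\item $f$ is {\em gross substitutes} (GS)~\cite{KC82} if, whenever $S$ is demanded and some prices are raised, the members of $S$ whose prices did not change all belong to a set that is demanded at the new prices.
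\item $f$ is {\em OXS} if there is a bipartite graph between $N$ and a set of {\em slots}, with non-negative edge weights, such that $f(S)$ is the maximum weight of a matching of agents of $S$ to slots.
\end{itemize}

Every OXS valuation is GS, and every GS valuation is submodular~\cite{LLN06}.

\paragraph{GS characterization.}
We need two standard facts.

\begin{lemma}[Exchange characterization \cite{FY03}]
\label{lem:exchange}
A valuation $f$ is GS if and only if for all sets $X,Y$ and every $i\in X\setminus Y$ there is a set $J\subseteq Y\setminus X$ with $|J|\le1$ such that
$$f(X)+f(Y)\le f\big((X-i)\cup J\big)+f\big((Y+i)\setminus J\big).$$
\end{lemma}

The inequality is unaffected by subtracting prices. It also shows that restrictions of a GS valuation $f$, and the valuations $f(\cdot\mid K)$, are GS.

\begin{lemma}[Greedy algorithm; see \cite{PaesLeme17}]
\label{lem:greedy}
Let $f$ be GS. Start with the empty set, and repeatedly add an element that increases the utility the most, as long as the increase is positive. The resulting set is demanded.
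\end{lemma}

Thus a demand oracle for a GS valuation can be implemented with $(n+1)^2$ value queries. In the lower bound we let the demand oracle break ties in this way.

\paragraph{Symmetric agents.}
Agents $i$ and $j$ are {\em symmetric} in $f$ if $f(S+i)=f(S+j)$ for every $S\subseteq N\setminus\{i,j\}$. We use the following two results of~\cite{DFFP21}. As noted there, the first is a special case of induction by networks~\cite{KMT07}.

\begin{lemma}[{\cite[Lemma 3.6]{DFFP21}}]
\label{lem:two}
Let $f$ be a GS valuation and let $i,j\in N$. For every $S\subseteq N\setminus\{i,j\}$, replace both $f(S+i)$ and $f(S+j)$ by the larger of the two. The resulting valuation is GS.
\end{lemma}

\begin{lemma}[Weak substitutes {\cite[Lemma 3.10]{DFFP21}}]
\label{lem:weak}
Let $f$ be a GS valuation, let $T$ be a set of pairwise symmetric agents, and let $t\in T$ and $i\notin T$. Then $f(T-t\mid\{i\})\ge f(T-t\mid\{t\})$.
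\end{lemma}

\section{A Lower Bound via Symmetrization}
\label{sec:lower}

We begin with the form of symmetrization that is used in both of our proofs.

\begin{definition}
\label{def:sym}
Let $\mathcal P$ be a partition of $N$. The {\em max-symmetrization} of $f$ with respect to $\mathcal P$ is
$$f^{\mathcal P}(S)=\max\{f(S'):\ |S'\cap X|=|S\cap X|\text{ for every }X\in\mathcal P\}.$$
\end{definition}

\begin{proposition}
\label{pro:sym}
If $f$ is a GS valuation, then so is $f^{\mathcal P}$.
\end{proposition}

\begin{proof}
We follow the proof of~\cite[Theorem 3.3]{DFFP21}. As long as some class of $\mathcal P$ contains two agents that are not symmetric, apply Lemma~\ref{lem:two} to them. No value decreases, some value increases, and all values come from the finite range of $f$. Hence the process ends, with a GS valuation $h\ge f$.

The value $h(S)$ depends only on the numbers $|S\cap X|$ for $X\in\mathcal P$, so $h\ge f^{\mathcal P}$. Each step only copies values between sets for which these numbers agree, so $h\le f^{\mathcal P}$.
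\end{proof}

The next example shows how making an agent more useful can hurt the principal.

\begin{example}[warmup]
\label{ex:warmup}
There is one slot, and an expensive agent is connected to it by an edge of weight $2v$. Her marginal contribution is $2v$. Now connect a second member of the team to the same slot by an edge of weight $v$. The value of the team does not change. However, the marginal contribution of the first agent drops to $v$, and her share doubles.
\end{example}

If there were only one class of cheap agents, and their only role were that of the second agent, the principal would simply not hire them. We therefore use many levels. Agents of each level are needed for their own slots, and they act as substitutes for all the levels above them. The planted agents will be the rare ones who are poor substitutes.

\subsection{Gap of $3/4$ between an OXS Function and Its Symmetrization}

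\begin{definition}
\label{def:instance}
Fix integers $d\ge2$ and $q\ge1$. For $1\le\ell\le d$ let
$$k_\ell=qd\,(2d)^{\ell-1},\qquad v_\ell=1/k_\ell,\qquad\text{and let}\quad K=\sum_{\ell=1}^d k_\ell .$$
Level $\ell$ has $k_\ell$ slots, of which $q$ are called {\em open}. It also has a class $N_\ell$ of $6K^2/q$ agents, each of cost $v_\ell^2/(2d)$. An agent of $N_\ell$ is connected to every slot of level $\ell$ by an edge of weight $2v_\ell$, and to every slot of every level $j<\ell$ by an edge of weight $v_j$. Let $f$ be the OXS valuation of this graph.

A {\em planted set} is a set $R$ with $|R\cap N_\ell|=k_\ell$ for every $\ell$. The OXS valuation $f_R$ is obtained by deleting, for all $j<\ell$, the edges between $R\cap N_\ell$ and the slots of level $j$ that are not open.
\end{definition}

Let $\pi$ and $\pi_R$ denote the profit under $f$ and under $f_R$. For fixed $d$, the number of agents is $n=C_d\,q$, where $C_d$ depends only on $d$.

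The valuation $f$ is the max-symmetrization of $f_R$ with respect to $N_1,\ldots,N_d$. Indeed, $f\ge f_R$, and $f$ is symmetric within each class. Moreover, a matching uses at most $K$ agents, and every class has more than $K$ agents outside $R$, so a permutation of each class moves any given matching away from $R$. Since both valuations are explicitly OXS, we do not need Proposition~\ref{pro:sym} to see that they are GS.

We first bound the profit after symmetrization.

\begin{lemma}
\label{lem:decoy}
For every set $S$ it holds that $\pi(S)\le\frac98(d+1)$.
\end{lemma}

\begin{proof}
We may assume that $\pi(S)>0$. Fix a maximum weight matching for $S$. Let $r$ be the largest index of a level that has a matched slot, and let $i_0$ be an agent matched to such a slot. The edge of $i_0$ has weight at most $2v_r$, and $i_0$ belongs to a class $N_\ell$ with $\ell\ge r$.

For $j<r$ let $A_j$ be the set of agents of $N_j$ that are matched to slots of level $j$, and let $\tau=\sum_{j<r}v_j|A_j|$. The slots of a level $j<r$ contribute at most $k_jv_j+v_j|A_j|=1+v_j|A_j|$ to the matching, and the slots of level $r$ contribute at most $2$. Hence
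$$f(S)\le d+1+\tau .$$

Consider $i\in A_j$. If we remove $i$ and move $i_0$ to her slot, the weight of the matching drops by at most $2v_j-v_j+2v_r$. As $v_r\le v_j/(2d)$, it follows that $m_i(S)\le v_j(d+1)/d$. Therefore $\alpha_i(S)\ge v_j/(2(d+1))$, and
$$\alpha(S)\ge\frac{\tau}{2(d+1)} .$$
Writing $\tau=(d+1)\sigma$, we get $\pi(S)\le(d+1)(1-\sigma/2)(1+\sigma)$. This expression is largest at $\sigma=\frac12$, where it equals $\frac98(d+1)$.
\end{proof}

Before symmetrization the profit is higher.

\begin{lemma}
\label{lem:planted}
For every planted set $R$ there is a set $S^*$ with $\pi_R(S^*)\ge\frac32(d-1)$.
\end{lemma}

\begin{proof}
Let $S^*$ consist of $k_\ell-q$ agents from each set $R\cap N_\ell$. We claim that every $S\subseteq S^*$ with $|S\cap N_d|\ge(d-1)q$ satisfies
\begin{equation}
\label{eq:planted}
f_R(S)=\sum_{\ell=1}^d 2v_\ell\,|S\cap N_\ell|+q\sum_{j<d}(v_j-2v_d).
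\end{equation}
To attain this value, match $(d-1)q$ agents of $N_d$ to the open slots of levels $1,\ldots,d-1$, and match every other agent to a slot of her own level that is not open. Conversely, an agent of $S\cap N_\ell$ can contribute more than $2v_\ell$ only by using an open slot of a level $j<\ell$. Her excess is then $v_j-2v_\ell\le v_j-2v_d$. Each open slot is used at most once, and $v_j-2v_d\ge0$ for $j<d$. This proves the claim.

Since $k_d-q-1\ge(d-1)q$, Equation~\eqref{eq:planted} applies to $S^*$ and to every set $S^*-i$. Thus each agent of $S^*\cap N_\ell$ has marginal contribution $2v_\ell$ and share $v_\ell/(4d)$. The shares sum to at most $\sum_\ell k_\ell v_\ell/(4d)=\frac14$. Finally,
$$f_R(S^*)\ge 2\sum_{\ell=1}^d\Big(1-\frac{q}{k_\ell}\Big)\ge2(d-1),$$
and the lemma follows.
\end{proof}

\subsection{Hiding the Planted Set}

\begin{lemma}
\label{lem:hide}
Let $R$ be a uniformly random planted set. For every fixed set $S$, it holds that $\Pr[f_R(S)\ne f(S)]\le2^{-q}$.
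\end{lemma}

\begin{proof}
Fix a matching that attains $f(S)$, and let $W$ be its set of agents. Then $|W|\le K$, and $W$ does not depend on $R$.

Suppose that $|W\cap R|<q$. In the graph of $f$ the slots of each level are interchangeable. We can therefore permute them so that all agents of $W\cap R$ occupy open slots. The new matching has the same weight and uses no deleted edge, so $f_R(S)=f(S)$.

A fixed set of $q$ agents is contained in $R$ with probability at most $\big(K/|N_1|\big)^q=(q/(6K))^q$. Hence
$$\Pr[\,|W\cap R|\ge q\,]\le\binom Kq\Big(\frac q{6K}\Big)^q\le\Big(\frac e6\Big)^q\le2^{-q}.\qedhere$$
\end{proof}

We can now prove Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $d\ge\max\{2,1+3/\epsilon\}$, and let $\gamma=1/(2C_d)$. Consider an algorithm that makes at most $2^{\gamma n}=2^{q/2}$ queries. By Lemma~\ref{lem:greedy}, we may replace them by at most $Q=(n+1)^22^{q/2}$ value queries.

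Fix the random bits of the algorithm and run it on $f$. Let $S$ be its output. List all the queried sets, the set $S$, and the sets $S-i$ for $i\in S$. This list does not depend on $R$. By Lemma~\ref{lem:hide}, the valuations $f_R$ and $f$ agree on the whole list, except with probability at most $(Q+n+1)2^{-q}$. When they agree, the algorithm outputs the same set $S$ on $f_R$, and $\pi_R(S)=\pi(S)$. By Lemmas~\ref{lem:decoy} and~\ref{lem:planted}, the ratio between its profit and the optimal profit under $f_R$ is then at most
$$\frac{\frac98(d+1)}{\frac32(d-1)}=\frac34+\frac{3}{2(d-1)}\le\frac34+\frac\epsilon2 .$$
In all other cases the ratio is at most $1$. Averaging over the random bits as well, there is a planted set $R$ for which the expected ratio is at most $\frac34+\frac\epsilon2+(Q+n+1)2^{-q}$. This is less than $\frac34+\epsilon$ for all large $q$.
\end{proof}

\section{An Upper Bound for All GS Functions}
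\label{sec:upper}

In this section $f$ is an arbitrary GS valuation. Section~\ref{sec:large} shows how to protect the marginal contributions of a few agents. Section~\ref{sec:small} chooses the remaining agents by means of prices, and Section~\ref{sec:final} combines the two parts. We write $w_i=\sqrt{c_i}$; Appendix~\ref{app:roots} explains how to avoid irrational numbers.

\subsection{Protecting the Large Agents via Weak Substitutes}
\label{sec:large}

\begin{lemma}[One rival]
\label{lem:rival}
Let $i\in K\subseteq N$, and let $T$ be a nonempty set disjoint from $K$. Then
$$m_i(K\cup T)\ge f(K)-\max_{j\in T}f(K-i+j).$$
\end{lemma}

\begin{proof}
Let $h=f(\cdot\mid K-i)$, restricted to $T+i$. Let $\bar h$ be its max-symmetrization with respect to the partition $\{T,\{i\}\}$. By Proposition~\ref{pro:sym}, $\bar h$ is a GS valuation. It agrees with $h$ on the three sets $\{i\}$, $T$ and $T+i$, and for every $t\in T$ it satisfies $\bar h(\{t\})=\max_{j\in T}h(\{j\})$. By monotonicity and Lemma~\ref{lem:weak},
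$$\bar h(T+i)\ \ge\ \bar h(\{i\})+\bar h(T-t\mid\{i\})\ \ge\ \bar h(\{i\})+\bar h(T)-\bar h(\{t\}).$$
Hence $h(T+i)-h(T)\ge h(\{i\})-\max_{j\in T}h(\{j\})$, which is the claimed inequality.
\end{proof}

\noindent{\bf Remark:} Lemma~\ref{lem:rival} can also be derived from Lemma~\ref{lem:exchange}. It fails for submodular functions. In the budget additive function $BA(k,1)$ of~\cite{DFFP21}, $k$ items of value $1/k$ together reduce the marginal value of one large item from $1$ to $0$.

\medskip
We use the lemma to enclose an unknown team in a known superset, without doing much harm to a few designated members.

\begin{lemma}
\label{lem:container}
Given $L\subseteq N$ and an integer $k\ge1$, one can compute in time $n^{O(k+|L|)}$ a list of supersets of $L$ with the following property. For every $S\supseteq L$, the list contains a set $C\supseteq S$ such that
$$m_i(C)\ge m_i(S)-f(S)/k\qquad\text{for every }i\in L.$$
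\end{lemma}

\begin{proof}
For every $K\supseteq L$ with $|K\setminus L|\le k$, put $K$ in the list. In addition, for every choice of agents $j_i\notin K$, one for each $i\in L$, put in the list the set
\begin{equation}
\label{eq:container}
C=K\cup\{j\notin K:\ f(K-i+j)\le f(K-i+j_i)\text{ for every }i\in L\}.
\end{equation}

Now fix $S\supseteq L$. Start with $K=L$, and as long as some $j\in S\setminus K$ has $f(j\mid K)>f(S)/k$, add it to $K$. At most $k$ agents are added. If $K=S$, take $C=K$.

Otherwise, for every $i\in L$ let $j_i$ maximize $f(K-i+j)$ over $j\in S\setminus K$, and let $C$ be given by~\eqref{eq:container}. Then $C\supseteq S$. Lemma~\ref{lem:rival}, with $T=C\setminus K$, gives
$$m_i(C)\ge f(K)-f(K-i+j_i).$$
On the other hand, by submodularity and the choice of $K$,
$$m_i(S)\le f(K+j_i)-f(K-i+j_i)\le f(K)+\frac{f(S)}k-f(K-i+j_i).\qedhere$$
\end{proof}

From now on we assume that $\OPT>0$, and we fix an optimal set $S^*$. We write $F=f(S^*)$, $m_i=m_i(S^*)$, $\alpha_i=\alpha_i(S^*)$ and $\alpha=\alpha(S^*)$. Thus $\alpha<1$, and $c_i=\alpha_im_i$ for every $i\in S^*$.

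\begin{lemma}
\label{lem:opt}
Either some singleton has profit at least $\frac34\OPT$, or else
\begin{equation}
\label{eq:regular}
\alpha\le\tfrac45\qquad\text{and}\qquad w_i\le\frac{2m_i}{\sqrt F}\quad\text{for every }i\in S^*.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $m_i\ge\frac34F$ for some $i\in S^*$. Since $f(\{i\})\ge m_i$, we have $\alpha(\{i\})\le\alpha_i\le\alpha$. Hence $\pi(\{i\})\ge(1-\alpha)\cdot\frac34F=\frac34\OPT$.

Suppose now that $m_i<\frac34F$ for all $i\in S^*$. Removing an agent does not increase the shares of the others, so
$$(1-\alpha+\alpha_i)(F-m_i)\le\pi(S^*-i)\le(1-\alpha)F .$$
Rearranging gives $\alpha_i(F-m_i)\le(1-\alpha)m_i$, and therefore $\alpha_i\le4(1-\alpha)m_i/F$. Summing over $i$ and using $\sum_im_i\le F$ yields $\alpha\le4(1-\alpha)$, that is, $\alpha\le\frac45$. Also, $c_i=\alpha_im_i\le4m_i^2/F$.
\end{proof}

\subsection{Choosing the Small Agents by Prices}
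\label{sec:small}

Fix $s\le\frac1{50}$ such that $1/s$ is a positive integer. A {\em guess} is a triple $(L,C,\omega)$ in which $|L|\le1/s^2$, the set $C$ belongs to the list of Lemma~\ref{lem:container} for $L$ and $k=1/s^3$, and $\omega\in\{0\}\cup\{w_j:j\in N\}$. With a guess we associate
$$M=\{j\in C\setminus L:\ w_j\le\omega\}\qquad\text{and}\qquad b=1-\sum_{i\in L}\frac{c_i}{m_i(C)} .$$
We will hire $L$ together with a subset of $M$. Every such team is contained in $C$, so the shares of the agents of $L$ sum to at most $1-b$.

Assume for the rest of this subsection that~\eqref{eq:regular} holds. The {\em correct guess} is defined as follows:
\begin{itemize}[noitemsep]
\item $L=\{i\in S^*:\ m_i\ge s^2F\}$. It has at most $1/s^2$ members, because $\sum_im_i\le F$.
\item $C$ is the set that Lemma~\ref{lem:container} provides for $S=S^*$.
\item $\omega$ is the largest $w_j$ over $j\in S^*\setminus L$, or $0$ if $S^*=L$.
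\end{itemize}
Let $b^*=1-\sum_{i\in L}\alpha_i$.

\begin{lemma}
\label{lem:guess}
The correct guess satisfies $S^*\setminus L\subseteq M$ and
$$b^*\ge\tfrac15,\qquad b\ge(1-5s)\,b^*\ge\tfrac1{10},\qquad \omega\le2s^2\sqrt F,\qquad F\le5\,\OPT .$$
\end{lemma}

\begin{proof}
The inclusion holds by the choice of $C$ and $\omega$. The bounds on $b^*$, $\omega$ and $F$ follow from~\eqref{eq:regular}. For $i\in L$ we have $m_i(C)\ge m_i-s^3F\ge(1-s)m_i$. Hence $1-b\le(1-b^*)/(1-s)$. Since $1-b^*\le4b^*$, we get
$$b\ge b^*-\frac{s}{1-s}(1-b^*)\ge(1-5s)\,b^*.\qedhere$$
\end{proof}

The next lemma uses the same prices to bound our profit from below and the optimal profit from above.

\begin{lemma}
\label{lem:prices}
Consider the correct guess. Let $\theta>0$, and for each $j\in M$ let $p_j=\theta_jw_j$, where $\theta\le\theta_j\le(1+s)\theta$. Let $T\subseteq M$ maximize $f(L\cup T)-p(T)$, let $U$ be the value of this maximum, and let $y=\sum_{j\in T}w_j/\theta_j$. If $y\le b$, then
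\begin{align}
\pi(L\cup T)&\ge(b-y)\,(U+\theta^2y),\label{eq:alg}\\
\OPT&\le b^*\Big(U+\frac{b^*(1+s)^2\theta^2}{4}\Big).\label{eq:opt}
\end{align}
\end{lemma}

\begin{proof}
Removing $j$ from $T$ does not increase the utility, so $m_j(L\cup T)\ge p_j$. The share of $j$ is therefore at most $w_j/\theta_j$, and $\alpha(L\cup T)\le1-b+y$. Moreover,
$$f(L\cup T)=U+\sum_{j\in T}\theta_j^2\cdot\frac{w_j}{\theta_j}\ge U+\theta^2y .$$
This proves~\eqref{eq:alg}.

Let $x=w(S^*\setminus L)$. As $w_j=\sqrt{\alpha_jm_j}$, the Cauchy--Schwarz inequality gives
$$x^2\le\Big(\sum_{j\in S^*\setminus L}\alpha_j\Big)\Big(\sum_{j\in S^*\setminus L}m_j\Big)\le F\sum_{j\in S^*\setminus L}\alpha_j .$$
Hence $\OPT\le b^*F-x^2$. Since $S^*\setminus L\subseteq M$, we also have $U\ge F-(1+s)\theta x$. Consequently,
$$\OPT\le b^*U+b^*(1+s)\theta x-x^2 .$$
Maximizing the right hand side over $x$ gives~\eqref{eq:opt}.
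\end{proof}

We would like to reach prices at which $y$ is close to $b/4$. The following standard property of GS valuations ensures that $y$ cannot skip over this value. We include its short proof.

\begin{lemma}
\label{lem:step}
Let $T$ be demanded under a GS valuation, and raise the price of one agent $j$. Then either $T$ is still demanded, or $j\in T$ and a set $(T-j)\cup J$ with $|J|\le1$ is demanded.
\end{lemma}

\begin{proof}
If $j\notin T$, then $T$ remains demanded. Suppose that $j\in T$, and let $u$ denote utility at the old prices. All sets that contain $j$ lose the same amount, so $T$ remains the best among them. Let $T'$ be the best set that does not contain $j$. By Lemma~\ref{lem:exchange}, there is a set $J\subseteq T'\setminus T$ with $|J|\le1$ such that
$$u(T)+u(T')\le u\big((T-j)\cup J\big)+u\big((T'+j)\setminus J\big).$$
The last term is at most $u(T)$. So $(T-j)\cup J$ is also a best set among those that do not contain $j$.
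\end{proof}

\subsection{Approximability within a Ratio $3/4-\epsilon$}
\label{sec:final}

The algorithm goes over all guesses with $b\ge\frac1{10}$, and produces one candidate team for each. If $\omega=0$, the candidate is $L\cup M$. If $\omega>0$, it performs the following {\em sweep}, with $p$ and $y$ defined as in Lemma~\ref{lem:prices}.

\begin{enumerate}[noitemsep]
\item Set $\theta=\omega/s$, and $\theta_j=\theta$ for all $j\in M$. Use Lemma~\ref{lem:greedy} to find a set $T\subseteq M$ that maximizes $f(L\cup T)-p(T)$.
\item Go over the agents $j\in M$ one at a time. Raise $\theta_j$ to $(1+s)\theta$, and update $T$ by trying the possibilities in Lemma~\ref{lem:step}. After the last agent, multiply $\theta$ by $1+s$ and repeat this step.
\item Stop at the first moment (possibly right after step 1) at which $y\le b/4$. The candidate is $L\cup T$.
\end{enumerate}

The output is the most profitable set among the candidates, the singletons and the empty set.

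\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $s=1/\lceil\max\{50,24/\epsilon\}\rceil$. There are $n^{O(1/s^3)}$ guesses. In a sweep we always have $y\le n\omega/\theta$, so it stops by the time that $\theta\ge40n\omega$. This takes $O(s^{-1}\log n)$ passes over $M$. The running time is therefore as claimed.

If $\OPT=0$, the empty set is optimal. Otherwise, by Lemma~\ref{lem:opt} we may assume that~\eqref{eq:regular} holds. Consider the correct guess, which the algorithm examines by Lemma~\ref{lem:guess}. We distinguish between three cases.

\medskip
\noindent Case (i): $\omega=0$. All agents of $M$ have cost $0$, and $L\cup M\supseteq S^*$. Hence
$$\pi(L\cup M)\ge bF\ge(1-5s)\,b^*F\ge(1-5s)\,\OPT .$$

\noindent Case (ii): the sweep stops right after step 1. Then $\theta=\omega/s\le2s\sqrt F$, and so
$$\frac{(1+s)^2\theta^2}4\le5(1+s)^2s^2\,\OPT\le s\,\OPT .$$
By~\eqref{eq:opt} we get $b^*U\ge(1-s)\OPT$. By~\eqref{eq:alg},
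$$\pi(L\cup T)\ge\tfrac34\,b\,U\ge\tfrac34(1-5s)(1-s)\,\OPT .$$

\noindent Case (iii): the sweep stops after raising the price of some agent $j$. Just before this step we had $y>b/4$. The step changed only $\theta_j$, and removed no agent other than $j$ from $T$. Hence $y$ decreased by at most $w_j/(\omega/s)\le s$. Using $b\ge(1-5s)b^*$ and $b^*\ge\frac15$, we obtain
$$y\ge\frac b4-s\ge(1-25s)\,\frac{b^*}4 .$$
Since $U\ge0$ and $(1-2s)(1+s)^2\le1$, it follows that
$$U+\theta^2y\ge(1-27s)\Big(U+\frac{b^*(1+s)^2\theta^2}4\Big).$$
As $b-y\ge\frac34b\ge\frac34(1-5s)b^*$, Inequalities~\eqref{eq:alg} and~\eqref{eq:opt} give
$$\pi(L\cup T)\ge\tfrac34(1-5s)(1-27s)\,\OPT .$$

In all cases the profit is at least $\frac34(1-32s)\OPT\ge(\frac34-\epsilon)\OPT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFNW12} M.~Babaioff, M.~Feldman, N.~Nisan and E.~Winter. Combinatorial agency. {\em Journal of Economic Theory}, 147(3), 2012.

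\bibitem{DFFP21} S.~Dobzinski, U.~Feige, M.~Feldman and R.~Paes Leme. Are gross substitutes a substitute for submodular valuations? arXiv:2102.13343, 2021.

\bibitem{DEFK21} P.~D\"utting, T.~Ezra, M.~Feldman and T.~Kesselheim. Combinatorial contracts. In {\em FOCS}, 2021.

\bibitem{DEFK23} P.~D\"utting, T.~Ezra, M.~Feldman and T.~Kesselheim. Multi-agent contracts. In {\em STOC}, 2023.

\bibitem{DEFK25} P.~D\"utting, T.~Ezra, M.~Feldman and T.~Kesselheim. Multi-agent combinatorial contracts. In {\em SODA}, 2025.

\bibitem{DFT24} P.~D\"utting, M.~Feldman and I.~Talgam-Cohen. Algorithmic contract theory: a survey. {\em Foundations and Trends in Theoretical Computer Science}, 16, 2024.

\bibitem{EFS24} T.~Ezra, M.~Feldman and M.~Schlesinger. On the (in)approximability of combinatorial contracts. In {\em ITCS}, 2024.

\bibitem{Feldman25} M.~Feldman. Combinatorial contract design: recent progress and emerging frontiers. Preprint, 2025.

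\bibitem{FGPS26} M.~Feldman, Y.~Gal-Tzur, T.~Ponitka and M.~Schlesinger. Equal-pay contracts. Preprint, 2026.

\bibitem{FY03} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. {\em Mathematics of Operations Research}, 28(3), 2003.

\bibitem{KC82} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. {\em Econometrica}, 50(6), 1982.

\bibitem{KMT07} Y.~Kobayashi, K.~Murota and K.~Tanaka. Operations on M-convex functions on jump systems. {\em SIAM Journal on Discrete Mathematics}, 21(1), 2007.

\bibitem{LLN06} B.~Lehmann, D.~Lehmann and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. {\em Games and Economic Behavior}, 55(2), 2006.

\bibitem{Murota96} K.~Murota. Valuated matroid intersection II: algorithms. {\em SIAM Journal on Discrete Mathematics}, 9(4), 1996.

\bibitem{PaesLeme17} R.~Paes Leme. Gross substitutability: an algorithmic survey. {\em Games and Economic Behavior}, 106, 2017.

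\bibitem{SF11} Z.~Svitkina and L.~Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. {\em SIAM Journal on Computing}, 40(6), 2011.

\bibitem{Vondrak13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. {\em SIAM Journal on Computing}, 42(1), 2013.

\end{thebibliography}

\appendix
\section{Appendix for Section~\ref{sec:upper}}
\label{app:roots}

The running time in Theorem~\ref{thm:upper} counts value queries and arithmetic operations, including the square roots $w_i=\sqrt{c_i}$. For rational inputs, the square roots can be avoided as follows.

Choose rational numbers $w_i$ of polynomial bit length with $c_i\le w_i^2\le(1+s)c_i$, and run the algorithm with the costs $w_i^2$. Return the best set, under the true costs, among its output and all singletons. If some singleton has profit at least $\frac34\OPT$, we are done. Otherwise, Lemma~\ref{lem:opt} gives $\alpha\le4(1-\alpha)$, so under the new costs the set $S^*$ has profit at least
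$$(1-\alpha-s\alpha)F\ge(1-4s)\OPT .$$
The true profit of every set is at least its profit under the new costs. Hence the ratio decreases by a factor of at most $1-4s$, which is absorbed by rescaling $\epsilon$. A sweep makes $O(s^{-1}\log n)$ passes, so all the numbers that it uses have polynomial bit length.

\end{document}
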